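\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Convexity of balls and rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that an $\MCP(K,N)$ space whose small balls are convex, up to a Dini error, is rectifiable. No density bound, uniqueness of tangents or extendability of geodesics is assumed. We also prove that every Lipschitz differentiability space with a conical bicombing is rectifiable.
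\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{sturm} makes sense of a lower Ricci bound on a metric measure space. It implies Ohta's measure contraction property $\MCP(K,N)$ \cite{ohta,rajala}, which only limits how quickly mass can concentrate when it is moved along geodesics towards a point. Both conditions allow Finsler manifolds. The second also allows the Heisenberg group \cite{juillet}, so some further hypothesis is needed before an $\MCP$ space can be rectifiable.

Three kinds of hypotheses have been used. The first is Hilbertian structure: $\RCD(K,N)$ spaces are rectifiable by Mondino--Naber \cite{MN}. The second is a density bound. Magnabosco--Mondino--Rossi \cite{MMR} treated non-collapsed $\MCP$ spaces with unique tangents, and Li \cite{Li} showed that finite upper $N$-density alone suffices. For $\CD$ spaces with positive and finite densities in some dimension, Magnabosco--Rossi \cite{MR} showed that rectifiability is equivalent to uniqueness of tangents. The third is an upper curvature bound. Kapovitch--Ketterer \cite{KK} proved that $\CD$ spaces which are $\CAT(\kappa)$ are $\RCD$. Fujioka--Tashiro \cite{FT} developed a structure theory for Busemann convex $\MCP$ spaces under an extra assumption such as non-collapsing or geodesic completeness, and they expect non-collapsing to be unnecessary. We show that for rectifiability both extra assumptions can be dropped, and that the upper curvature bound can be replaced by convexity of small balls.

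Write $d_p = d(p,\cdot)$, and let $\ell(\gamma)$ be the length of a geodesic $\gamma : [0,1] \to X$. A \emph{Dini modulus} is a nondecreasing function $\omega : (0,\infty) \to [0,\infty)$ with $\sum_{j \geq 0} \omega(2^{-j}) < \infty$. We say that $X$ has \emph{almost convex balls} if it is covered by open sets $\Omega$ with the following property. For all distinct $p,x \in \Omega$ there are $\rho > 0$ and a Dini modulus $\omega$ such that every geodesic $\gamma$ in $B(x,\rho)$ satisfies
\begin{align}
  d_p(\gamma(t)) \leq \max\{d_p(\gamma(0)), d_p(\gamma(1))\} + \ell(\gamma)\,\omega(\ell(\gamma)), \qquad \forall t \in [0,1]. \label{eq:balls}
\end{align}

\begin{theorem} \label{th:MCP}
  Let $K \in \R$, $N \in (1,\infty)$, and let $(X,d,\m)$ be an $\MCP(K,N)$ space with almost convex balls. Then $X$ is rectifiable. At $\m$-a.e.\ point it has a unique Gromov--Hausdorff tangent, which is a normed space of dimension at most $N$.
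\end{theorem}

Condition \eqref{eq:balls} holds with $\omega = 0$ whenever the convexity radius is locally bounded away from zero. This covers locally $\CAT(\kappa)$ spaces, locally Busemann spaces, and the uniformly convex spaces of \cite{ohta-convex}. It holds with linear $\omega$ when distance functions are locally semiconvex away from their base points. It is much weaker than Busemann convexity. Indeed, every smooth reversible Finsler manifold has convex small balls, while the Busemann convex ones must be Berwald \cite{IL}.

Neither hypothesis of Theorem \ref{th:MCP} can be omitted. The triangle inequality gives \eqref{eq:balls} with $\omega \equiv 1/2$ in every space, including the Heisenberg group, which is $\MCP(0,5)$ and unrectifiable. In the other direction, the real line with a singular doubling measure has convex balls and is not rectifiable in the sense defined below.

In spaces such as $\ell^n_\infty$, only some geodesics respect balls. To cover these, call $X$ \emph{locally Takahashi convex} (compare \cite{takahashi}) if it is covered by open sets $\Omega$ such that for all $x,y \in \Omega$ and $t \in [0,1]$ there is $z \in X$ with
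\begin{align}
  d_p(z) \leq (1-t)d_p(x) + t\,d_p(y), \qquad \forall p \in \Omega. \label{eq:takahashi}
\end{align}
This holds in every space with a conical geodesic bicombing, and so in Busemann spaces and in injective metric spaces \cite{DL}. Here no lower curvature bound is needed.

\begin{theorem} \label{th:LDS}
  Every locally Takahashi convex Lipschitz differentiability space is rectifiable. In particular, this applies to every space with a conical bicombing that is $\MCP(K,N)$, or that is doubling and supports a Poincar\'e inequality.
\end{theorem}

We do not obtain a manifold structure as in \cite{FT}. We also do not decide whether every $\CD(K,N)$ space is rectifiable.

The proofs show that a Cheeger chart $\phi$ cannot nearly identify two nearby points $x,y$. If it did, finitely many distance functions, whose differentials positively span the cotangent space, would take almost equal values at $x$ and $y$. Convexity of balls then keeps these functions almost constant along geodesics from $x$ to points near $y$, and it even makes their total variation small. But $\MCP$ provides such a geodesic that spends a definite time in the chart, and there one of the functions must change at a definite rate.

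Testing the fibers of a chart against distance functions and $\MCP$ geodesics is a technique from \cite{Li}. There the density bound makes long geodesics fill small balls. This fails in collapsed spaces in general, so we use only short geodesics and estimate variation instead of volume. Lemma \ref{l:span} below is a one-sided form of the fact that distance functions determine the norm of the tangent bundle \cite{CKS}.

\subsection{Preliminaries}

Throughout, $(X,d)$ is complete, separable and not a single point, and $\m$ is a locally finite Borel measure of full support. Geodesics are minimizing and have constant speed on $[0,1]$, and $e_t(\gamma) = \gamma(t)$. We write $|\cdot|$ for Euclidean norms and $\Lip(u)$ for the Lipschitz constant of $u$.

We call $(X,d,\m)$ \emph{rectifiable} if $\m$-almost all of $X$ is covered by countably many Borel sets $E_i$ such that $E_i$ is biLipschitz to a subset of $\R^{k_i}$ and $\m|_{E_i} \ll \cH^{k_i}$. The integers $k_i$ may depend on $i$.

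A \emph{chart} is a Borel set $U$ together with a Lipschitz map $\phi : X \to \R^k$ such that, for every Lipschitz $u : X \to \R$ and $\m$-a.e.\ $x \in U$, there is a unique linear functional $Du(x)$ on $\R^k$ with
\begin{align*}
  u(y) - u(x) = Du(x)(\phi(y) - \phi(x)) + o(d(x,y)).
\end{align*}
A \emph{Lipschitz differentiability space} is one that is covered by countably many charts up to a null set. By Cheeger \cite{cheeger}, locally uniformly doubling spaces with a local Poincar\'e inequality are examples.

Uniqueness of $Du$ for $u=0$ says that $\xi \mapsto \limsup_{y \to x} |\xi(\phi(y) - \phi(x))|/d(x,y)$ is a norm on $(\R^k)^*$ for a.e.\ $x \in U$. After subdividing the charts, we may therefore assume that $\m(U) < \infty$ and that, for some $\Lambda \geq 1$,
\begin{align}
  \Lip(\phi) \leq \Lambda, \qquad |Du(x)| \leq \Lambda \Lip(u) \quad \text{whenever $u$ is differentiable at $x \in U$}. \label{eq:Lambda}
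\end{align}
We use three known facts about charts in Lipschitz differentiability spaces.
\begin{enumerate}[label=(D\arabic*)]
  \item \label{D:local} $Du = Dv$ a.e.\ on $U \cap \{u = v\}$; see \cite{cheeger,bate}.
  \item \label{D:weak} If $u_n \to u$ pointwise and $\sup_n \Lip(u_n) < \infty$, then $Du_n \to Du$ weakly$^*$ in $L^\infty(U)$. That is, partial derivatives are Weaver derivations. See \cite{cheeger,FHK} under a Poincar\'e inequality, and \cite{schioppa}, which builds on \cite{bate}, in general.
  \item \label{D:ac} $\phi_*(\m|_U) \ll \cL^k$, by De Philippis--Marchese--Rindler \cite{DMR}.
\end{enumerate}

Let $s_K$ solve $s'' + Ks = 0$ with $s(0) = 0$ and $s'(0) = 1$, and put
\begin{align*}
  \beta_t(r) = t\left( \frac{s_K(tr/\sqrt{N-1})}{s_K(r/\sqrt{N-1})} \right)^{N-1}.
\end{align*}
The condition $\MCP(K,N)$ of \cite{ohta} concerns a point $x$ and a Borel set $A$ with $0 < \m(A) < \infty$, contained in $B(x,\pi\sqrt{(N-1)/K})$ if $K > 0$. It asks for a probability measure $\Pi$ on geodesics from $x$ such that $(e_1)_*\Pi = \m|_A/\m(A)$ and $(e_t)_*\big(\beta_t(\ell(\gamma))\,\m(A)\,d\Pi(\gamma)\big) \leq \m$ for all $t \in [0,1]$. Since $\beta_t(r) \to t^N$ uniformly as $r \to 0$, there is $r_0 = r_0(K,N) > 0$ such that, when $A \subset B(x,r_0)$,
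\begin{align}
  (e_t)_*\Pi \leq \frac{2^{N+1}}{\m(A)}\,\m, \qquad \forall t \in [\tfrac12,1]. \label{eq:contraction}
\end{align}
An $\MCP(K,N)$ space is geodesic and locally uniformly doubling, and it has Hausdorff dimension at most $N$ \cite{ohta}. In particular $\m$ has no atoms. It supports a local Poincar\'e inequality by Eriksson-Bique \cite[Theorem 1.3]{EB}, so it is a Lipschitz differentiability space.

\subsection{AI use disclosure}
The arguments and the text of this note were produced by Claude, an AI system. They have not been checked by a human referee.

\section{Proofs of the main theorems}

Fix a chart $(U,\phi)$ satisfying \eqref{eq:Lambda}, an open set $\Omega$ from the cover in the hypothesis, and a countable dense set $P = \{p_1,p_2,\dots\} \subset \Omega$. Countably many sets of the form $U \cap \Omega$ cover almost all of $X$. In both theorems we will prove that
\begin{align}
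  \liminf_{y \to x} \frac{|\phi(y) - \phi(x)|}{d(x,y)} > 0, \qquad \text{for $\m$-a.e. } x \in U \cap \Omega. \label{eq:goal}
\end{align}

This gives rectifiability. Indeed, the relatively closed sets
\begin{align*}
  \{x \in U \cap \Omega : |\phi(y) - \phi(x)| \geq d(x,y)/n \text{ for all } y \in B(x,1/n)\}, \qquad n = 1,2,\dots,
\end{align*}
then cover almost all of $U \cap \Omega$. Split the $n$th one into countably many Borel sets $E$ of diameter less than $1/n$. The map $\phi$ is biLipschitz on each $E$, and so \ref{D:ac} gives $\m|_E \ll \cH^k$.

It also gives the remaining assertions of Theorem \ref{th:MCP}. If $\m(E) > 0$ then $\cH^k(E) > 0$, so $k \leq N$. By Kirchheim's metric differentiation theorem \cite{kirchheim}, $E$ has a $k$-dimensional normed space as its unique tangent at $\cH^k$-a.e.\ point, and hence at $\m$-a.e.\ point. Since $\m$ is locally doubling, $X$ and $E$ have the same tangents at $\m$-density points of $E$.

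We need two lemmas. The first uses no convexity. What matters is that there is no absolute value on the left of \eqref{eq:span}.

\begin{lemma} \label{l:span}
  For $\m$-a.e.\ $x \in U \cap \Omega$, every $d_p$ with $p \in P$ is differentiable at $x$, and
  \begin{align}
    \sup_{p \in P} Dd_p(x)v \geq \frac{|v|}{\Lambda}, \qquad \forall v \in \R^k. \label{eq:span}
  \end{align}
\end{lemma}

\begin{proof}
  Differentiability holds because $P$ is countable. Let $S(x,v)$ be the left side of \eqref{eq:span}. Fix a unit vector $v$, and consider the $1$-Lipschitz functions
  \begin{align*}
    h = \frac{\langle v,\phi \rangle}{\Lambda}, \qquad h_n = \min_{i \leq n}\, \big(h(p_i) + d_{p_i}\big) \geq h.
  \end{align*}
  The $h_n$ decrease to a $1$-Lipschitz function $h_\infty$. It agrees with $h$ on $P$, and hence on $\Omega$. By \ref{D:local}, at a.e.\ $x \in U$ the differential $Dh_n(x)$ is one of the $Dd_{p_i}(x)$, so $Dh_n(x)v \leq S(x,v)$. By \ref{D:weak} this inequality passes to the limit. Thus
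  \begin{align*}
    S(x,v) \geq Dh_\infty(x)v = Dh(x)v = 1/\Lambda
  \end{align*}
  for a.e.\ $x \in U \cap \Omega$. Now let $v$ run over a countable dense set of unit vectors. The function $S(x,\cdot)$ is positively homogeneous, and it is $\Lambda$-Lipschitz by \eqref{eq:Lambda}, so \eqref{eq:span} follows.
\end{proof}

A function on an interval whose sublevel sets are intervals first decreases and then increases, so its variation is at most twice its oscillation $\osc f = \max f - \min f$. The second lemma says that this survives a Dini error.

\begin{lemma} \label{l:variation}
  Let $\omega$ be a Dini modulus, and let $f : [0,\ell] \to \R$ be a Lipschitz function such that $f(t) \leq \max\{f(a),f(b)\} + (b-a)\,\omega(b-a)$ whenever $0 \leq a < t < b \leq \ell$. Then
  \begin{align*}
    \Var f \leq 2\osc f + 4\ell \sum_{j \geq 0} \omega(2^{-j}\ell).
  \end{align*}
\end{lemma}

\begin{proof}
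  We have $\Var f = \int \# f^{-1}(\lambda)\,d\lambda$. Almost every $\lambda$ has a finite preimage, differs from $f(0)$ and $f(\ell)$, and is not one of the countably many local maximum values of $f$. For such $\lambda$, each point of $f^{-1}(\lambda)$ is an endpoint of a component of $\{f > \lambda\}$. Components containing $0$ or $\ell$ account for at most two of these points. Every other component is an interval $(a,b)$ with $f(a) = f(b) = \lambda$. Let $n_j(\lambda)$ count those whose length lies in $(h_j/2,h_j]$, where $h_j = 2^{-j}\ell$. Then
  \begin{align*}
    \Var f \leq 2\osc f + 2\sum_{j \geq 0} \int n_j(\lambda)\,d\lambda.
  \end{align*}
  Each component counted by $n_j(\lambda)$ contains a point $t$ of the grid $(0,\ell) \cap \frac{h_j}{2}\Z$, and the hypothesis gives $\lambda < f(t) \leq \lambda + h_j\omega(h_j)$. A given grid point therefore contributes only for $\lambda$ in an interval of length $h_j\omega(h_j)$. There are fewer than $2\ell/h_j$ grid points, so $\int n_j \leq 2\ell\,\omega(h_j)$.
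\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MCP}]
For a finite set $Q \subset P$, let $F_Q$ be the set of $z \in (U \cap \Omega) \setminus P$ at which every $d_p$, $p \in Q$, is differentiable and
\begin{align}
  \max_{p \in Q} Dd_p(z)v \geq \frac{|v|}{2\Lambda}, \qquad \forall v \in \R^k. \label{eq:finite-span}
\end{align}
By Lemma \ref{l:span} and compactness of the unit sphere, the countably many sets $F_Q$ cover almost all of $U \cap \Omega$. Fix $Q$, let $x \in F_Q$ be a density point of $F_Q$, and put
\begin{align*}
  \eta = \frac{1}{512\,\Lambda^5\,\#Q}.
\end{align*}
As $Q$ is finite and $x \notin Q$, one choice of $\rho$ and $\omega$ makes \eqref{eq:balls} hold at $x$ for all $p \in Q$.

We claim that the lower limit in \eqref{eq:goal} is at least $\eta$ at $x$. Suppose not. Then there are points $y$ with $r := d(x,y) > 0$ arbitrarily small and
\begin{align}
  |\phi(y) - \phi(x)| \leq \eta r. \label{eq:fiber}
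\end{align}
We take $2r < \min\{\rho,r_0\}$. Below, $o(\cdot)$ refers to $r \to 0$ with $x$, $Q$ and $\eta$ fixed.

First we choose a geodesic. Let $G$ be a Borel subset of $F_Q$ of full measure on which $d_x$ is also differentiable. Let $A = B(y,\eta r) \subset B(x,2r)$, and let $\Pi$ be given by $\MCP(K,N)$ for $x$ and $A$. It is concentrated on geodesics that start at $x$, end in $A$, and so stay in $B(x,2r)$. By doubling, $\m(B(x,2r)) \leq C\m(A)$ with $C$ independent of $r$. Since $x$ is a density point, \eqref{eq:contraction} gives
\begin{align*}
  \Pi\{\gamma : \gamma(t) \notin G\} \leq 2^{N+1}\frac{\m(B(x,2r) \setminus G)}{\m(A)} = o(1),
\end{align*}
uniformly for $t \in [\frac12,1]$. By Fubini, for small $r$ there is a geodesic $\gamma$ from $x$ to a point of $A$ for which
\begin{align*}
  T = \{t \in [\tfrac12,1] : \gamma(t) \in G\}
\end{align*}
has Lebesgue measure at least $1/4$. Its length $\ell$ satisfies $r/2 \leq \ell \leq 2r$.

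Next we bound the variation of the functions $d_p \circ \gamma$ from below. For a.e.\ $t \in T$ the derivative $w(t) = (\phi \circ \gamma)'(t)$ exists. For such $t$, any function $u$ differentiable at $\gamma(t)$ satisfies $(u \circ \gamma)'(t) = Du(\gamma(t))w(t)$. Take $u = d_x$. Since $d_x(\gamma(t)) = t\ell$, the bound \eqref{eq:Lambda} yields $\ell \leq \Lambda|w(t)|$. Now take $u = d_p$ and use \eqref{eq:finite-span} at $\gamma(t)$ to get
\begin{align*}
  \max_{p \in Q}\, (d_p \circ \gamma)'(t) \geq \frac{|w(t)|}{2\Lambda} \geq \frac{r}{4\Lambda^2}.
\end{align*}
Integrating over $T$ gives
\begin{align}
  \sum_{p \in Q} \Var(d_p \circ \gamma) \geq \frac{r}{16\Lambda^2}. \label{eq:lower}
\end{align}

Finally we bound the same quantity from above. Let $p \in Q$. Differentiability of $d_p$ at $x$, together with \eqref{eq:Lambda} and \eqref{eq:fiber}, gives
\begin{align*}
  d_p(\gamma(1)) - d_p(x) \leq \eta r + d_p(y) - d_p(x) \leq 2\Lambda\eta r + o(r).
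\end{align*}
As $\ell\,\omega(\ell) = o(r)$, condition \eqref{eq:balls} extends this to $d_p(\gamma(t)) - d_p(x) \leq 2\Lambda\eta r + o(r)$, uniformly for $t \in [0,1]$. Using differentiability at $x$ again,
\begin{align*}
  \max_{p \in Q} Dd_p(x)\big(\phi(\gamma(t)) - \phi(x)\big) \leq 2\Lambda\eta r + o(r).
\end{align*}
By \eqref{eq:finite-span} at $x$, this one-sided bound forces $|\phi(\gamma(t)) - \phi(x)| \leq 4\Lambda^2\eta r + o(r)$. Differentiability at $x$ then gives the two-sided bound
\begin{align*}
  |d_p(\gamma(t)) - d_p(x)| \leq 4\Lambda^3\eta r + o(r), \qquad \forall t \in [0,1],\ p \in Q.
\end{align*}
Condition \eqref{eq:balls} holds for every subarc of $\gamma$, so Lemma \ref{l:variation} applies to $d_p \circ \gamma$ parametrized by arc length. Because $\omega$ is a Dini modulus, $\sum_j \omega(2^{-j}\ell) \to 0$ as $\ell \to 0$. Hence
\begin{align*}
  \sum_{p \in Q} \Var(d_p \circ \gamma) \leq 16\Lambda^3\eta r \cdot \#Q + o(r) = \frac{r}{32\Lambda^2} + o(r).
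\end{align*}
For small $r$ this is incompatible with \eqref{eq:lower}. The claim follows, and with it \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LDS}]
Let $x \in U \cap \Omega$ satisfy the conclusion of Lemma \ref{l:span}, and suppose that \eqref{eq:goal} fails at $x$. Then there are $y_j \to x$ with $r_j := d(x,y_j) > 0$ and $|\phi(y_j) - \phi(x)| = o(r_j)$. Moving $y_j$ by $o(r_j)$, we may assume that $y_j \in P$.

For $t \in (0,1]$, let $z_{j,t}$ be a point given by \eqref{eq:takahashi} for $x$, $y_j$ and $t$. The case $p = x$ shows that $d(x,z_{j,t}) \leq tr_j$. So the vectors $(\phi(z_{j,t}) - \phi(x))/(tr_j)$ have length at most $\Lambda$, and they have a limit point $w_j$ as $t \to 0$. For $p \in P$, write \eqref{eq:takahashi} as
\begin{align*}
  d_p(z_{j,t}) - d_p(x) \leq t\,(d_p(y_j) - d_p(x)).
\end{align*}
Divide by $tr_j$ and let $t \to 0$ along the sequence defining $w_j$. Differentiability at $x$ gives
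\begin{align}
  Dd_p(x)w_j \leq \frac{d_p(y_j) - d_p(x)}{r_j}, \qquad \forall p \in P. \label{eq:secant}
\end{align}

For $p = y_j$ the right side of \eqref{eq:secant} equals $-1$, so $|w_j| \geq 1/\Lambda$ by \eqref{eq:Lambda}. A subsequence of $(w_j)$ therefore converges to some $w \neq 0$. For fixed $p \in P$, the right side of \eqref{eq:secant} tends to $0$ as $j \to \infty$, since $d_p$ is differentiable at $x$ and $|\phi(y_j) - \phi(x)| = o(r_j)$. Thus $Dd_p(x)w \leq 0$ for every $p \in P$, which \eqref{eq:span} rules out. This proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bate} D.~Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. \textbf{28} (2015), 421--482.

\bibitem{cheeger} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

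\bibitem{CKS} J.~Cheeger, B.~Kleiner and A.~Schioppa, \emph{Infinitesimal structure of differentiability spaces, and metric differentiation}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 104--159.

\bibitem{DMR} G.~De Philippis, A.~Marchese and F.~Rindler, \emph{On a conjecture of Cheeger}, in Measure Theory in Non-Smooth Spaces, De Gruyter, 2017, 145--155.

\bibitem{DL} D.~Descombes and U.~Lang, \emph{Convex geodesic bicombings and hyperbolicity}, Geom. Dedicata \textbf{177} (2015), 367--384.

\bibitem{EB} S.~Eriksson-Bique, \emph{Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability}, Geom. Funct. Anal. \textbf{29} (2019), 119--189.

\bibitem{FHK} B.~Franchi, P.~Haj\l asz and P.~Koskela, \emph{Definitions of Sobolev classes on metric spaces}, Ann. Inst. Fourier \textbf{49} (1999), 1903--1924.

\bibitem{FT} T.~Fujioka and K.~Tashiro, \emph{Busemann and MCP}, arXiv:2602.05740.

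\bibitem{IL} S.~Ivanov and A.~Lytchak, \emph{Rigidity of Busemann convex Finsler metrics}, Comment. Math. Helv. \textbf{94} (2019), 855--868.

\bibitem{juillet} N.~Juillet, \emph{Geometric inequalities and generalized Ricci bounds in the Heisenberg group}, Int. Math. Res. Not. (2009), 2347--2373.

\bibitem{KK} V.~Kapovitch and C.~Ketterer, \emph{CD meets CAT}, J. Reine Angew. Math. \textbf{766} (2020), 1--44.

\bibitem{kirchheim} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{Li} S.~Li, \emph{The measure contraction property and rectifiability}, arXiv:2610.39083.

\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. \textbf{169} (2009), 903--991.

\bibitem{MMR} M.~Magnabosco, A.~Mondino and T.~Rossi, \emph{On the rectifiability of $\CD(K,N)$ and $\MCP(K,N)$ spaces with unique tangents}, arXiv:2505.01151.

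\bibitem{MR} M.~Magnabosco and T.~Rossi, \emph{Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition}, arXiv:2612.07494.

\bibitem{MN} A.~Mondino and A.~Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. \textbf{21} (2019), 1809--1854.

\bibitem{ohta} S.~Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. \textbf{82} (2007), 805--828.

\bibitem{ohta-convex} S.~Ohta, \emph{Convexities of metric spaces}, Geom. Dedicata \textbf{125} (2007), 225--250.

\bibitem{rajala} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. \textbf{263} (2012), 896--924.

\bibitem{schioppa} A.~Schioppa, \emph{Derivations and Alberti representations}, Adv. Math. \textbf{293} (2016), 436--528.

\bibitem{sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I, II}, Acta Math. \textbf{196} (2006), 65--131 and 133--177.

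\bibitem{takahashi} W.~Takahashi, \emph{A convexity in metric space and nonexpansive mappings. I}, K\=odai Math. Sem. Rep. \textbf{22} (1970), 142--149.

\end{thebibliography}

\end{document}
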